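# Transmission Zeros and Transmission Time in Absorbing Chaotic Systems: An Exact Solution

Claude

*Autonomous unpublished manuscript*

The time a wave takes to cross a complex medium is set by the poles and zeros of the determinant of the transmission matrix. Without loss only the poles contribute, and the average transmission time is $\pi$ times the density of states $\rho$. With loss the zeros contribute as well, but their distribution has been known only from simulations and approximate arguments. We obtain the complete statistics of the transmission zeros of a reciprocal chaotic cavity with any number $N$ of channels in each lead. For a cavity described by the circular orthogonal ensemble, we find the joint distribution of all zeros for any number of modes. When the number of modes is large, the zeros form a Pfaffian point process with an elementary kernel. We prove that the same process describes the Heidelberg model at every coupling strength, and hence at every degree of modal overlap that the leads can produce. A fraction $(2N)!!/(2N+1)!!$ of the zeros is real, which is $2/3$ for single-channel leads. Real zeros repel linearly, and the density of conjugate pairs vanishes linearly at the real axis. The average transmission time follows in closed form for every absorption rate $\gamma$. It drops discontinuously at $\gamma=0$ by the fraction of real zeros and approaches $N/2\gamma$ in strong absorption. The same law holds per cavity in a chain of any length.

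## I. INTRODUCTION

Spectra of waves transmitted through rooms, microwave cavities, quantum dots and random media are shaped by resonances and by nulls. The statistics of resonances are a mature part of random matrix theory [1]. Much less is known about the nulls, which arise from the interference of many modes.

Consider a reciprocal sample with $N$ channels on each side and transmission matrix $t$. Let $\det t$ have poles $\omega_j-i\gamma_j$ and zeros $Z_i+i\zeta_i$ in the lossless sample. Uniform absorption with field decay rate $\gamma$ replaces $\omega$ by $\omega+i\gamma$, and the transmission time is [2]

$$
\tau_T=\frac{d}{d\omega}\arg\det t=\sum_j\frac{\gamma_j+\gamma}{(\omega-\omega_j)^2+(\gamma_j+\gamma)^2}+\sum_i\frac{\zeta_i-\gamma}{(\omega-Z_i)^2+(\zeta_i-\gamma)^2}.\tag{1}
$$

The zeros are real or form conjugate pairs. Their sum therefore vanishes at $\gamma=0$, leaving $\langle\tau_T\rangle=\pi\rho$, where $\rho$ is the average density of states.

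Huang, Kang and Genack [3] showed that $\langle\tau_T\rangle$ is independent of loss in one dimension. In multichannel media it falls with loss at a rate given by the density of zeros. They extracted that density from simulations and left the spacings and correlations of the zeros as open questions. Later work has located individual zeros and related them to time delay and conductance [4–6]. Exact results exist for other singularities. The average complex Wigner time counts poles [7], and the density of zeros of the scattering matrix is known when time-reversal symmetry is broken [8].

For real transmission zeros with $N=1$, the standard tool is a sign rule. The number of zeros between two modes is odd when their residues have the same sign [9,10]. With random signs this gives only a lower bound of one zero per two modes. Approximate distributions of complex zeros have been proposed in room acoustics [11]. We know of no exact theory of transmission zeros for any $N$.

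The closest random matrix results concern a real symmetric matrix with an antisymmetric perturbation. For a weak perturbation of full rank, Efetov found the eigenvalue density and Forrester and Nagao found the correlations [12]. The mean density for a perturbation of finite rank is reported in Ref. [13]. We expect our one-point density to be a special case of that expression and do not claim that its functional form is new. Those works do not treat transmission, and we do not use them. Our method builds on the solution of the real spherical ensemble [14,15], which is the limit $N\to\infty$ of the ensemble solved here.

In this work we find all correlation functions of the transmission zeros of a chaotic cavity, together with the average transmission time at any absorption. Section II reduces the problem to a truncated unitary matrix. Section III solves it for a finite number of modes. Section IV gives the universal limit and the transmission time, and Sec. V discusses the scope of the results. Technical steps are proved in the appendices. All results are analytical.

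## II. TRANSMISSION ZEROS IN UNITARY CHAOTIC CAVITIES

### A. Models

We use matrices of size $n=m+2N$. The index sets $1$ and $2$, each of size $N$, refer to the leads, and $L$ is their union. The remaining $m$ indices form the set $0$. A bar denotes complex conjugation.

In the *Heidelberg model* [1,2],

$$S=1-2\pi iW^T(\omega-H+i\pi WW^T)^{-1}W.$$

Here $H$ belongs to the Gaussian orthogonal ensemble (GOE), with unit off-diagonal variance. The $2N$ columns of $W$ are real and mutually orthogonal, so there is no direct transmission. Their nonzero norms are arbitrary. By orthogonal invariance we may take them along the first $2N$ basis vectors. Eliminating the indices $0$ and using Jacobi's identity for the minors of an inverse gives

$$
\det t=\text{const}\times\frac{\det[H_{21}+H_{20}(\omega-H_{00})^{-1}H_{01}]}{\det M(\omega)},\tag{2}
$$

where

$$M=\omega-H_{LL}+i\pi W^TW-H_{L0}(\omega-H_{00})^{-1}H_{0L}.$$

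Multiplying the numerator by $\det(\omega-H_{00})$ produces a real polynomial of degree $m$. Its roots are the transmission zeros. They do not depend on the coupling strengths.

In the *circular model* [16], the wave is scattered at intervals $\tau_0$ by a matrix $U$ from the circular orthogonal ensemble (COE):

$$
S=U_{LL}+zU_{L0}(1-zU_{00})^{-1}U_{0L},\qquad z=e^{i\theta},\quad\theta=\omega\tau_0.\tag{3}
$$

There are $m$ modes per period, so $\rho=m\tau_0/2\pi$. Taking Schur complements in two ways gives

$$
\det t\,\det(1-zU_{00})=\det\begin{pmatrix}U_{21}&-zU_{20}\\U_{01}&1-zU_{00}\end{pmatrix}=\det U_{21}\det(1-zX),\tag{4}
$$

with $X=U_{00}-U_{01}U_{21}^{-1}U_{20}$. The zeros are the roots of this polynomial. We solve the circular model first and then show that the two models have the same limit.

### B. Reduction to a truncated unitary matrix

Write $U=VV^T$, with $V$ Haar distributed in $\mathrm U(n)$, so that $U\bar V=V$. Let $V_1,V_2,V_0$ be the three groups of rows of $V$. The real and imaginary parts of $V_2$ have $2N$ rows in all. We can therefore choose a real $n\times m$ matrix $O$ with orthonormal columns, depending only on $V_2$, such that $V_2O=0$.

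Put $Y=V_1O$ and $T=V_0O$. The rows $2$ and $0$ of the identity $U\,\overline{VO}=VO$ read

$$U_{21}\bar Y+U_{20}\bar T=0,\qquad U_{01}\bar Y+U_{00}\bar T=T.$$

Eliminating $\bar Y$ gives $X\bar T=T$. The transmission zeros are thus the roots of

$$
\det(\bar T-zT)=0.\tag{5}
$$

The matrix formed by stacking $Y$ on $T$ has orthonormal columns. Its distribution is invariant under left multiplication by $\mathrm U(m+N)$, since that operation leaves $V_2$ and $O$ unchanged. Hence **$T$ is distributed as an $m\times m$ corner of a Haar unitary matrix of size $m+N$**, an ensemble introduced in Ref. [17].

With probability one, $U_{21}$ and $T$ are invertible and the roots are distinct. Each exceptional event is the zero set of a nontrivial analytic function on a unitary group.

## III. STATISTICS OF ZEROS FOR A FINITE NUMBER OF MODES

### A. Joint distribution

Let $\mu=(m+1)/2$. Let $\beta,\beta'$ be independent $\mathrm{Beta}(\mu,N)$ variables, with density proportional to $\beta^{\mu-1}(1-\beta)^{N-1}$ on $(0,1)$. Define

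$$
\xi=\tfrac12\ln(\beta/\beta'),\qquad w(y)=\mathrm{Prob}(|\xi|>y).\tag{6}
$$

Consider configurations with $n_r$ real zeros $\theta\in[0,2\pi)$ and $n_c$ pairs $\theta=x\pm iy$, where $0\le x<2\pi$, $y>0$ and $n_r+2n_c=m$. We show that, for all $m,N\ge1$, their probability is

$$
\boxed{\;d\mathcal P=\frac{c_{m,N}}{n_r!\,n_c!}\prod_{a<b}\Big|2\sin\frac{\theta_a-\theta_b}{2}\Big|\prod_{\rm real}d\theta\prod_{\rm pairs}2w(y)\,dx\,dy.\;}\tag{7}
$$

The first product involves all $m$ zeros, and $c_{m,N}$ does not depend on $n_r$.

Take the QR factorization of $T$, with positive diagonal elements $r_1,\dots,r_m$ in the triangular factor. Divide the diagonal into $n_r$ blocks of size $d_j=1$, followed by $n_c$ blocks of size $d_j=2$, and put $m_j=d_1+\dots+d_j$. Multiply each block row on the left by an independent Haar matrix from $\mathrm U(d_j)$. Call the result $R$ and its diagonal blocks $R_j$.

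Appendix A shows that, for any nonnegative symmetric function $f$ of the zeros that vanishes unless exactly $n_r$ of them are real,

$$
\langle f\rangle=\frac{c_m\kappa_1^{n_r}\kappa_2^{n_c}}{n_r!\,n_c!}\Big\langle f\prod_j|\det R_j|^{2m_j-d_j-m}\,{\prod}'|z-z'|\Big\rangle_R,\qquad\frac{\kappa_2}{\kappa_1^2}=\frac2\pi.\tag{8}
$$

On the right, the zeros are the roots of the polynomials $\det(\bar R_j-zR_j)$. The primed product runs over pairs of roots from different blocks.

The blocks $R_j$ are independent. To see this, regard the columns of $T$ as projections of orthonormal vectors in $\mathbb C^{m+N}$. Let $E_j$ be the orthogonal complement of the span of the $N$ deleted directions and the first $m_{j-1}$ vectors. Then $R_j^\dagger R_j$ is the Gram matrix of the next $d_j$ vectors after projection onto $E_j$.

Given the earlier vectors, these $d_j$ vectors form a uniform orthonormal frame in a space of dimension $m+N-m_{j-1}$. That space contains $E_j$, which has dimension $m-m_{j-1}$. The conditional distribution of $R_j^\dagger R_j$ is therefore independent of the earlier vectors and invariant under unitary conjugation. Applied to single columns, the same argument shows that the $r_i^2$ are independent $\mathrm{Beta}(m-i+1,N)$ variables.

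A $1\times1$ block at position $i$ has a root uniformly distributed on the unit circle and independent of $r_i$. It contributes

$$\kappa_1k_i\frac{d\theta}{2\pi},\qquad k_i=\langle r_i^{2i-1-m}\rangle.$$

Weighting by $r_i^{2i-1-m}$ turns the distribution of $r_i^2$ into $\mathrm{Beta}(\mu,N)$, whatever the value of $i$. Using this fact, Appendix B shows that a $2\times2$ block at positions $i,i+1$ contributes

$$
\kappa_2k_ik_{i+1}\,w(y)\sinh y\,\frac{dx\,dy}{2\pi}=\Big(\frac{\kappa_1}{2\pi}\Big)^2k_ik_{i+1}\,(2\sinh y)\,2w(y)\,dx\,dy.\tag{9}
$$

Here $2\sinh y$ is the factor in Eq. (7) that links the two members of a pair. For roots in different blocks,

$$|z-z'|=|zz'|^{1/2}\,\Big|2\sin\frac{\theta-\theta'}2\Big|,$$

and the moduli of the roots multiply to one within each block. Equation (7) follows, with $c_{m,N}=c_m(\kappa_1/2\pi)^m\prod_ik_i$.

### B. Correlation functions

For the rest of this section $m$ is even. Since $\langle\beta^p\rangle=\prod_{j=0}^{N-1}(\mu+j)/(\mu+j+p)$, we have

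$$
h_p\equiv\frac1{\langle\cosh2p\xi\rangle}=\prod_{j=0}^{N-1}\Big[1-\frac{p^2}{(\mu+j)^2}\Big],\qquad p=\tfrac12,\tfrac32,\dots,\tfrac{m-1}2.\tag{10}
$$

Represent each pair by its upper member, and define

$$
D(\theta,\theta')=\frac1\pi\sum_{p>0}p\,h_p\sin p(\theta'-\theta).\tag{11}
$$

Let $\epsilon$ be the linear operation

$$
\epsilon\,e^{ip\theta}=\begin{cases}(i/p)\,e^{ip\theta},&\theta\text{ real},\\ i\,w(\mathrm{Im}\,\theta)\,e^{ip\bar\theta},&\mathrm{Im}\,\theta>0,\end{cases}\tag{12}
$$

and let $\epsilon'$ act in the same way on $\theta'$. Appendix C shows that the correlation function of any $l$ zeros, real or complex, is

$$
\mathcal R_l=\mathrm{Pf}\,[\mathcal K(\theta_a,\theta_b)]_{a,b=1}^l,\qquad\mathcal K=\begin{pmatrix}D&\epsilon'D\\ \epsilon D&\epsilon\epsilon'D+\mathcal E\end{pmatrix}.\tag{13}
$$

Here $\mathcal E=\frac12\mathrm{sgn}(\theta-\theta')$ when both points are real, and $\mathcal E=0$ otherwise. Densities are per unit length for real zeros and per unit area for complex zeros.

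### C. Distances from the real axis and transmission time

Assign the height $y$ to each conjugate pair, and one height $0$ to every two real zeros. Appendix C also shows that these $m/2$ heights have the same distribution as a collection of *independent* variables $Y_p$, with

$$
\mathrm{Prob}(Y_p=0)=h_p,\qquad\mathrm{Prob}(Y_p\in dy)=2p\,h_p\,w(y)\sinh(2py)\,dy.\tag{14}
$$

This is an analog of Kostlan's independence of the moduli of Ginibre eigenvalues [18]. The number of real zeros is twice a sum of independent Bernoulli variables. It has mean $2\sum_{p>0}h_p$ and variance $4\sum_{p>0}h_p(1-h_p)$.

For $N\to\infty$ at fixed $m$, $h_p\to\Gamma(\mu)^2/[\Gamma(\mu+p)\Gamma(\mu-p)]$. The mean then becomes $\sqrt\pi\,\Gamma(\mu)/\Gamma(m/2)$, the known value for the real spherical ensemble [14]. Formally setting $N=0$ recovers the COE.

The function $\det t$ has no poles in $|z|<1$. By the argument principle, the transmission time of a single sample, averaged over one period, is $\tau_0$ times the number of zeros in $|z|<e^{-\gamma\tau_0}$. It is therefore distributed as

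$$
\tau_0\sum_{p>0}\mathbf 1(Y_p>\gamma\tau_0).\tag{15}
$$

This holds jointly for all absorption rates $\gamma>0$.

## IV. ZEROS AND TRANSMISSION TIME IN LARGE CAVITIES

### A. Universal correlations

We measure frequency by $s=\pi\rho(\omega-\omega_0)$, which equals $m\theta/2$ in the circular model with $\omega_0=0$. Let $m\to\infty$ at fixed $N$. With $k=2p/m$, Eq. (10) gives $h_p\to(1-k^2)^N$.

The variable $-\mu\ln\beta$ tends to a gamma variable of shape $N$. The difference of two independent such variables exceeds $v\ge0$ with probability

$$
\Phi_N(v)=e^{-v}\sum_{\substack{i,j\ge0\\i+j<N}}\binom{N-1+i}{i}\frac{v^j}{2^{N+i}\,j!}.\tag{16}
$$

For example, $\Phi_1=e^{-v}/2$ and $\Phi_2=(2+v)e^{-v}/4$. The Riemann sums in the rescaled kernel converge uniformly on bounded sets. Equations (12) and (13) thus hold in the limit, with $(\theta,p)$ replaced by $(s,k)$ and

$$
\boxed{\;D(s,s')=\frac1\pi\int_0^1k(1-k^2)^N\sin k(s'-s)\,dk,\qquad w(y)=2\Phi_N(2y).\;}\tag{17}
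$$

Appendix D proves that **the zeros of the Heidelberg model converge in distribution to this same point process**. This holds for all coupling strengths and at any fixed position $\omega_0/\sqrt m\in(-2,2)$ in the band.

### B. Density and repulsion of zeros

Define

$$
C_N(v)=\int_0^1(1-k^2)^N\cosh kv\,dk,\qquad f_N=C_N(0)=\frac{(2N)!!}{(2N+1)!!}.\tag{18}
$$

The one-point function is $\epsilon'D$ at coinciding points. In the complex frequency plane it gives

$$
\rho_z(Z,\zeta)=\rho f_N\,\delta(\zeta)+2\pi\rho^2\,\Phi_N(v)\,C_N'(v),\qquad v=2\pi\rho|\zeta|.\tag{19}
$$

The fraction of real zeros is $f_N=\frac23,\frac8{15},\frac{16}{35},\dots$, and it decays as $\sqrt{\pi/4N}$. For $N=1$, the sign rule accounts for only three quarters of the real zeros.

Near the axis, $\Phi_NC_N'\simeq f_Nv/(4N+6)$. The depletion of conjugate pairs noticed in Ref. [3] is therefore linear in a chaotic cavity. Far from the axis, $\rho_z\simeq N/4\pi\zeta^2$. This is the hyperbolic density of singular points of the Gaussian matrix functions studied by Krishnapur [19].

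For two real zeros separated by $s>0$, Eq. (13) gives

$$
\mathcal R_2(s)=\mathcal S(0)^2-\mathcal S(s)^2-\mathcal S'(s)\Big[\frac12-\int_0^s\mathcal S\Big],\qquad\mathcal S(s)=\frac1\pi\int_0^1(1-k^2)^N\cos ks\,dk.\tag{20}
$$

At small separation, $\mathcal R_2\simeq f_Ns/[2\pi(2N+3)]$, so real zeros repel linearly.

The value $f_1=2/3$ can be checked by a separate argument, which is not part of the derivation. For ideal single-channel leads, $|t|$ is uniform on $[0,1]$. The symmetrized Wigner-Smith matrix $Q$ is independent of $S$, and $2\pi\rho\,Q^{-1}$ is a real $2\times2$ Wishart matrix with five degrees of freedom [20]. Hence $|Q_{12}|/2\pi\rho$ is distributed as $\chi_1/(\chi_4^2\chi_5)$, with independent chi variables, and has mean $2/3\pi$. At a null, $|dt/d\omega|=|Q_{12}|$. Rice's formula then gives the density $\frac12\langle|Q_{12}|\rangle=2\rho/3$.

### C. Average transmission time

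In the Heidelberg model, let $\langle\tau_T\rangle$ denote the average over the ensemble and over a smooth frequency window of width $\Lambda$ in $s$. We take $m\to\infty$ at fixed $\alpha=2\pi\rho\gamma>0$. Appendix E proves that, up to an error $O(N/\Lambda)$ that is uniform in the couplings,

$$
\frac{\langle\tau_T\rangle}{\pi\rho}=F_N(\alpha)\equiv2\int_\alpha^\infty\Phi_N(v)\,C_N'(v)\,dv.\tag{21}
$$

To evaluate the integral, put $\nu=N-\frac12$. In terms of modified Bessel functions,

$$
-\Phi_N'=\frac{(v/2)^\nu K_\nu(v)}{\sqrt\pi\,(N-1)!},\qquad C_N=\frac{\sqrt\pi\,N!}{2}\Big(\frac2v\Big)^{\nu+1}I_{\nu+1}(v).
$$

Bessel's equation and the recurrence relations then give

$$
-2\Phi_N'C_N=\frac{2N}{v}K_\nu I_{\nu+1}=\frac d{dv}\big[v(I_\nu K_\nu+I_{\nu+1}K_{\nu+1})-2NI_{\nu+1}K_\nu\big].
$$

The bracket tends to $1$ as $v\to\infty$, while $\Phi_NC_N\to0$. Integrating Eq. (21) by parts yields

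$$
\boxed{\;F_N(\alpha)=1-\alpha\,(I_\nu K_\nu+I_{\nu+1}K_{\nu+1})+2NI_{\nu+1}K_\nu-2\Phi_NC_N,\;}\tag{22}
$$

with all functions evaluated at $\alpha$. For single-channel leads,

$$
F_1(\alpha)=\frac{2\alpha^2-3\alpha+2-(\alpha+2)e^{-2\alpha}}{2\alpha^3}.\tag{23}
$$

In weak absorption,

$$F_N\simeq1-f_N-\frac{f_N\alpha^2}{4N+6}.$$

An arbitrarily small loss thus lowers the average transmission time from $\pi\rho$ to $(1-f_N)\pi\rho$. For $N=1$ this is a drop by a factor of three. In strong absorption, $F_N\simeq N/\alpha$, so that $\langle\tau_T\rangle\simeq N/2\gamma$ independently of the density of states.

The linewidths of the modes depend strongly on the coupling to the leads, but the coupling does not appear in Eq. (22). Once $N$, $\rho$ and $\gamma$ are known, the prediction has no free parameter.

### D. Chains of cavities

Cavities joined in series are a standard model of a quasi-one-dimensional conductor [21]. Suppose that each junction carries $N$ channels and has negligible length. For two adjacent sections,

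$$\det t_{AB}=\frac{\det t_A\,\det t_B}{\det(1-r_A'r_B)}.$$

For $\gamma>0$ the reflection matrices have norm less than one. The denominator then cannot vanish, and its phase stays within $\pm N\pi/2$. Window-averaged transmission times therefore add, up to $O(N/\Lambda)$ per junction. For $J$ cavities, each with density of states $\rho$, the limit of a wide window gives

$$
\langle\tau_T\rangle=J\pi\rho\,F_N(2\pi\rho\gamma).\tag{24}
$$

This holds for every $J$, including chains longer than the localization length.

## V. CONCLUSION

The transmission zeros of a reciprocal chaotic cavity form an exactly solvable point process. The number of channels enters its kernel through the factor $(1-k^2)^N$ and the associated weight $\Phi_N$. Reference [3] related two unknown functions, the density of zeros and the average transmission time. For chaotic cavities both are now given in closed form, by Eqs. (19) and (22). Equations (13) and (17) also answer, for these systems, the question raised there about correlations between zeros.

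The results assume uniform loss, no direct transmission, and random matrix statistics within each cavity. They do not describe quantitatively the unconstricted waveguides simulated in Ref. [3]. Those samples also show a discontinuity in $\langle\tau_T\rangle$ and a depletion of pairs near the axis, but their real zeros appear only when scattering is strong enough. The crossover between the two geometries remains open, as does the joint distribution of poles and zeros.

## APPENDIX A: COMPARISON OF TWO TRIANGULAR FACTORIZATIONS

We prove Eq. (8) for any invertible random matrix $T$ whose distribution is invariant under left and right unitary multiplication. A related comparison for ordinary eigenvalues appears in Ref. [22]. Suppose first that $T$ has a density $g$. Let $u_d$ and $o_d$ be the volumes of $\mathrm U(d)$ and $\mathrm O(d)$, so that

$$u_1=2\pi,\qquad u_2=4\pi^3,\qquad o_1=2,\qquad o_2=4\pi.$$

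*Unitary factorization.* In $T=QR$, the factors are unique up to $\prod_j\mathrm U(d_j)$. We have $Q^\dagger dT=dR+\Omega R$ with $\Omega$ anti-Hermitian. For $j>i$, the $(j,i)$ block equals $\Omega_{ji}R_i$ plus terms containing blocks of $\Omega$ farther from the diagonal. The Jacobian is therefore triangular, and the matrix $R$ of Sec. III A has density

$$
\frac{u_m}{\prod_ju_{d_j}}\,g(R)\prod_j|\det R_j|^{2(m-m_j)}.\tag{A1}
$$

*Orthogonal factorization.* The real generalized Schur decomposition [23] of the pair $(\mathrm{Re}\,T,\mathrm{Im}\,T)$ gives $T=O_1RO_2^T$. Here $O_1,O_2$ are real orthogonal, and $R$ is block upper triangular. It has a $1\times1$ block for each root of Eq. (5) on the unit circle and a $2\times2$ block for each remaining pair. With the smaller blocks first, there are $n_r!\,n_c!$ orderings. For each ordering the factors are unique up to $\prod_j\mathrm O(d_j)^2$.

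Now $O_1^TdT\,O_2=dR+aR-Rb$, with $a$ and $b$ real and antisymmetric. The Jacobian is again triangular. Its diagonal pieces are the real linear maps

$$(a_{ji},b_{ji})\mapsto a_{ji}R_i-R_jb_{ji}.$$

Replacing the real and imaginary parts of the image by the image and its conjugate multiplies the modulus of the determinant by $2^{d_id_j}$. Eliminating $a_{ji}$ then gives a factor $(\det R_i)^{d_j}$ and leaves the map

$$b_{ji}\mapsto R_j\big(b_{ji}R_i^{-1}\bar R_i-R_j^{-1}\bar R_jb_{ji}\big).$$

The eigenvalues of $R_i^{-1}\bar R_i$ are the roots belonging to block $i$. Each pair of blocks thus contributes

$$2^{-d_id_j}|\det R_i|^{d_j}|\det R_j|^{d_i}\prod|z-z'|.$$

Hence

$$
\langle f\rangle=\frac{2^{-\sum_{i<j}d_id_j}}{n_r!\,n_c!}\Big(\frac{o_m}{\prod_jo_{d_j}}\Big)^2\int f\,g(R)\prod_j|\det R_j|^{m-d_j}\,{\prod}'|z-z'|\,dR.\tag{A2}
$$

We express this as an average with the density (A1) and use $2\sum_{i<j}d_id_j=m^2-\sum_jd_j^2$. The result is Eq. (8), with $c_m=2^{-m^2/2}o_m^2/u_m$ and $\kappa_d=2^{d^2/2}u_d/o_d^2$. In particular, $\kappa_1=\pi/\sqrt2$ and $\kappa_2=\pi$.

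For $m>N$ the truncated matrix has no density, so one more step is needed. Write $T=U_1\Sigma U_2$ with independent Haar factors and $\Sigma$ positive diagonal. Take $f$ continuous and compactly supported among the configurations of distinct roots with the given $n_r$. Conditioned on $\Sigma$, both sides of Eq. (8) are continuous in $\Sigma$. They agree after integration against every density for $\Sigma$, and so agree for every $\Sigma$. Averaging over $\Sigma$ proves Eq. (8) for every invariant distribution with almost surely distinct roots, since such $f$ determine the measures.

## APPENDIX B: WEIGHT OF A CONJUGATE PAIR

Write a $2\times2$ block as $R_j=|\det R_j|^{1/2}e^{i\varphi}qP$. Here $\varphi$ is uniform, $q$ is Haar distributed in $\mathrm{SU}(2)$, and both are independent of the positive matrix $P$, which has unit determinant. We condition on the singular values of $R_j$. Invariance under conjugation gives

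$$P^2=\cosh\lambda+\sinh\lambda\;\mathbf e\cdot\boldsymbol\sigma,$$

where $\lambda$ is fixed, $\mathbf e$ is a uniform unit vector and $\boldsymbol\sigma$ denotes the Pauli matrices.

The roots $z=e^{i\theta}$ of $\det(\bar R_j-zR_j)$ satisfy

$$\cos(\theta+2\varphi)=c,\qquad 2c=\mathrm{tr}(P^{-1}q^\dagger\bar q\bar P).$$

Since $\bar q=\sigma_2q\sigma_2$ and $\bar P=\sigma_2P^{-1}\sigma_2$,

$$2c=\mathrm{tr}\big[(\mathbf n\cdot\boldsymbol\sigma)\,P^{-1}\sigma_2P^{-1}\big],$$

where $\mathbf n\cdot\boldsymbol\sigma=q^\dagger\sigma_2q$ defines a second, independent uniform unit vector. The Hermitian matrix $P^{-1}\sigma_2P^{-1}$ has determinant $-1$ and trace $-2e_2\sinh\lambda$. It follows that

$$c=u\sqrt{1+e_2^2\sinh^2\lambda},$$

with $u$ and $e_2$ independent and uniform on $[-1,1]$.

The roots form a pair $x\pm iy$ when $|c|=\cosh y>1$, and $x$ is then uniform. Integration over $e_2$ shows that $|c|$ has density $(\lambda-y)_+/\sinh\lambda$ at $\cosh y$, where $(\cdot)_+$ is the positive part. The pair therefore has the distribution

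$$
\frac{(\lambda-y)_+}{\sinh\lambda}\,\sinh y\,\frac{dx\,dy}{2\pi}.\tag{B1}
$$

On the other hand, $r_i/r_{i+1}=(P^2)_{11}$ is uniform on $[e^{-\lambda},e^\lambda]$. Under the same conditioning,

$$
\Big\langle\frac{r_{i+1}}{r_i}\,\mathbf 1\Big(\Big|\ln\frac{r_i}{r_{i+1}}\Big|>y\Big)\Big\rangle=\frac{(\lambda-y)_+}{\sinh\lambda}.\tag{B2}
$$

We insert Eq. (B2) in Eq. (B1), multiply by the weight $|\det R_j|^{2i-m}=(r_ir_{i+1})^{2i-m}$ from Eq. (8), and average over the singular values. The total weight is $r_i^{2i-1-m}r_{i+1}^{2i+1-m}$. It has mean $k_ik_{i+1}$, and it turns $r_i^2$ and $r_{i+1}^2$ into independent $\mathrm{Beta}(\mu,N)$ variables. The indicator then averages to $w(y)$, which proves Eq. (9).

## APPENDIX C: PFAFFIAN STRUCTURE

We follow the method of Refs. [24,25]. Let $e_p=e^{ip\theta}$ for $p=\pm\frac12,\dots,\pm\frac{m-1}2$. List the real zeros in increasing order, followed by the pairs in the order $(\bar\theta,\theta)$. By the Vandermonde identity, the product of sines in Eq. (7) is a fixed constant times $(-i)^{n_c}\det[e_p(\theta_a)]$.

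De Bruijn's formula, in the form given by Sinclair [24], states that the integral of such a determinant, summed over $n_r$, is the Pfaffian of the corresponding two-point integrals. For a bounded function $u$ of the real and upper zeros, it gives

$$\Big\langle\prod(1+u)\Big\rangle=\frac{\mathrm{Pf}A^u}{\mathrm{Pf}A^0},$$

$$
\begin{aligned}A^u_{pq}={}&\int_0^{2\pi}\!\!\int_0^{2\pi}[1+u(\theta)][1+u(\theta')]\,\mathrm{sgn}(\theta'-\theta)\,e_p(\theta)e_q(\theta')\,d\theta\,d\theta'\\&+2\int_{y>0}(1+u)\,(e_p\,\epsilon e_q-e_q\,\epsilon e_p)\,dx\,dy.\end{aligned}\tag{C1}
$$

For half-integer $p$,

$$\tfrac12\int_0^{2\pi}\mathrm{sgn}(\theta'-\theta)\,e_p(\theta')\,d\theta'=\frac ip\,e_p(\theta),$$

in agreement with Eq. (12). Thus $A^0_{pq}=0$ unless $q=-p$, and

$$
A^0_{-p,p}=\frac{4\pi i}p\Big[1+2p\int_0^\infty w(y)\sinh2py\,dy\Big]=\frac{4\pi i}{p}\langle\cosh2p\xi\rangle=\frac{4\pi i}{p\,h_p}.\tag{C2}
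$$

The matrix keeps this form if $1+u=\phi(y)$ off the axis and $1+u=\sqrt{\phi(0)}$ on it. The ratio of Pfaffians is then

$$\prod_{p>0}h_p\Big[\phi(0)+2p\int_0^\infty\phi(y)\,w(y)\sinh2py\,dy\Big].$$

This is the generating functional of the independent variables in Eq. (14).

For general $u$, let $B$ have columns $(e_p,\epsilon e_p)^T$, and define

$$\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\mathsf L=\begin{pmatrix}1&u\mathcal E\\0&1\end{pmatrix}.$$

Expanding Eq. (C1) gives $A^u=A^0+2B^T\mathsf L\,u\mathsf JB$. By Eq. (C2), $\mathcal K_0=-2B(A^0)^{-1}B^T$ is the kernel (13) without $\mathcal E$. Since $1-\mathsf Lu\mathsf J\mathcal K_0=\mathsf L(1-u\mathsf J\mathcal K)$ and $\det\mathsf L=1$,

$$\frac{\det A^u}{\det A^0}=\det(1-u\mathsf J\mathcal K).$$

The square root of the right side is

$$\sum_l\frac1{l!}\int\mathrm{Pf}[\mathcal K(\theta_a,\theta_b)]\prod_{a=1}^lu(\theta_a).$$

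These identities are algebraic when the integrals containing $u$ are replaced by finite sums, and they pass to the limit order by order in $u$. This proves Eq. (13).

## APPENDIX D: COMMON LIMIT OF THE TWO MODELS

We pass to a limiting random resolvent, in the spirit of Ref. [26]. Two known results are used.

1. The unfolded COE levels and bulk GOE levels converge to the same stationary point process $\{x_j\}$, which has density $1/\pi$ in our units [27].
2. The number of GOE levels in an interval of unfolded length $\ell$ deviates from the semicircle prediction by an amount with mean square $O(\ln(2+\ell))$, uniformly in the interval and the matrix size [28]. In particular, the mean number in a unit interval is bounded.

In the Heidelberg model, diagonalize $H_{00}$ and divide the matrix in the numerator of Eq. (2) by $\pi\rho$. This gives

$$
G_m(s)=\frac{H_{21}}{\pi\rho}+\sum_j\frac{b_ja_j^T}{s-x_j}.\tag{D1}
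$$

Here $a_j,b_j\in\mathbb R^N$ are independent standard Gaussian vectors, independent of the unfolded levels $x_j$. The first term tends to zero because $\rho\propto\sqrt m$.

In the circular model, Jacobi's identity shows that the polynomial (4) equals

$$\pm z^{-N}\det(1-zU)\,\det\big[(1-zU)^{-1}\big]_{21}.$$

The eigenvectors of $U$ form a Haar orthogonal matrix, independent of the eigenvalues $e^{-2ix_j/m}$, where $|x_j|\le\pi m/2$. Up to a constant, the last matrix is

$$
G_m(s)=\sum_j\frac{b_ja_j^T}{m}\cot\frac{s-x_j}m.\tag{D2}
$$

Now $a_j,b_j$ are $\sqrt n$ times the components of the eigenvectors in the leads. Any fixed number of them converge to independent standard Gaussian vectors.

In both models, the residues $R^{(j)}$ of a given matrix element satisfy

$$\Big\langle\Big|\sum_jc_jR^{(j)}\Big|^2\Big\rangle\le\sum_j|c_j|^2$$

for any coefficients $c_j$. In Eq. (D1) the residues are orthonormal. In Eq. (D2) they are exchangeable, sum to zero and have variance $n/(n+2)$. The largest eigenvalue of their covariance is therefore $n^2/[(n-1)(n+2)]\le1$.

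For $s$ in a fixed disk and $\ell$ large, the terms with $|x_j|>\ell$ consequently have mean square at most

$$\text{const}\times\Big\langle\sum_{|x_j|>\ell}x_j^{-2}\Big\rangle=O(1/\ell),$$

uniformly in $m$. Cauchy's formula gives the same bound for their maximum over a smaller disk. The remaining terms converge jointly in distribution. Both functions thus converge to the stationary random function

$$
G(s)=\sum_j\frac{b_ja_j^T}{s-x_j}.\tag{D3}
$$

The residues have rank one, so $\det G_m(s)\prod_{|x_j|<r}(s-x_j)$ is holomorphic in $|s|<r$. Its roots there are exactly the transmission zeros. Its limit is almost surely not identically zero: given all other variables, $\det G(i)$ is a nonzero polynomial in any $N$ of the pairs $(a_j,b_j)$. By Hurwitz's theorem, the zeros of both models converge in distribution to those of $\det G$.

It remains to identify this limit, which we do along even $m$ in the circular model. On bounded sets, Hadamard's inequality bounds the $l$-point Pfaffians by $\text{const}^l\,l^{l/2}$. Their generating series therefore converges to the series with the kernel given by Eq. (17).

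## APPENDIX E: CALCULATION OF THE AVERAGE TRANSMISSION TIME

Put $s=x+iy$ with $y=\pi\rho\gamma=\alpha/2$. The window is $\chi_\Lambda(x)=\chi(x/\Lambda)/\Lambda$, where $\chi\ge0$ is smooth, compactly supported and has unit integral. Equation (2) and the Cauchy-Riemann equations give

$$
\frac{\tau_T}{\pi\rho}=-\partial_y\ln|\det G_m|-\partial_x\arg\det M.\tag{E1}
$$

The matrix $M$ has positive imaginary part, so $\arg\det M$ has a continuous branch with values in $(0,2\pi N)$. After integration by parts against $\chi_\Lambda$, the second term is $O(N/\Lambda)$ for all couplings.

For the first term we need the convergence of $\psi_m(s)=\langle\ln|\det G_m(s)|\rangle$. Given the levels, $\det G_m(s)$ is a polynomial of degree at most $2N$ in standard Gaussian variables. Let $\mathcal Q$ be its conditional mean square. The Carbery-Wright inequality [29] states that a Gaussian polynomial $p$ of degree $d$ obeys

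$$\mathrm{Prob}\big(|p|\le\delta\langle|p|^2\rangle^{1/2}\big)\le\text{const}\times d\,\delta^{1/d}.$$

Together with Markov's inequality, it bounds the second moment of $\ln(|\det G_m|^2/\mathcal Q)$ by a constant depending only on $N$.

Let $x_*$ be the $N$th closest level to the origin. Then

$$
(|s|+|x_*|)^{-2N}\le\mathcal Q\le\text{const}\times\Big[(\pi\rho)^{-2}+\sum_j|s-x_j|^{-2}\Big]^N.\tag{E2}
$$

The bracket is the mean square of one matrix element, so the upper bound follows from the equivalence of moments of Gaussian polynomials. For the lower bound, the determinant has degree at most one in each Gaussian variable, which makes its monomials orthonormal. One of its coefficients is $\pm\prod(s-x_j)^{-1}$, taken over the $N$ closest levels.

The bracket in Eq. (E2) has bounded mean when $y$ is bounded away from zero. Moreover, $\mathrm{Prob}(|x_*|>\ell)=O(\ell^{-1/2})$ uniformly for large $m$. This follows from Chebyshev's inequality, using result 2 of Appendix D for $\ell\le m^2$ and $\langle\mathrm{tr}H_{00}^2\rangle=O(m^2)$ for larger $\ell$.

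Hence $\ln|\det G_m(s)|$ has a second moment bounded uniformly in $m$ on compact subsets of $y>0$. Convergence in distribution then implies $\psi_m(s)\to\psi(y)=\langle\ln|\det G|\rangle$. The limit is independent of $x$ by stationarity. The same bounds give $\psi(y)=O(\ln y)$ at large $y$.

The Laplacian of $\ln|\det G|$ in the upper half plane is $2\pi$ times the counting measure of the zeros. Equation (17) therefore gives

$$\psi''(y)=4\Phi_N(2y)\,C_N'(2y).$$

Since $\psi$ is convex and $O(\ln y)$, we have $\psi'(\infty)=0$. Thus $-\psi'(y)=F_N(2y)$.

Finally, put $\Psi_m(y)=\int\chi_\Lambda(x)\,\psi_m(x+iy)\,dx$. The average of the first term in Eq. (E1) is $-\Psi_m'(y)$. Differentiation commutes with the ensemble average for two reasons. Each of the at most $2m$ zeros and poles contributes at most $\pi\max\chi_\Lambda$ to the derivative. Also, a zero lies at a prescribed nonzero height with probability zero, because the zeros scale linearly with $H$, whose norm has a density independent of its direction.

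Since $\psi_m$ is subharmonic, $\Psi_m''\ge-\int\chi_\Lambda''\psi_m\,dx$, which is locally bounded below uniformly in $m$. Near a given $y$, adding a fixed multiple of $y^2$ therefore makes every $\Psi_m$ convex. Pointwise convergence to the smooth function $\psi$ then implies $\Psi_m'\to\psi'$. This proves Eq. (21).
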